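# Near-Optimal Intermediation with Many Sellers and Many Items: Sharp Bounds for Log-Concave Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** An online marketplace lets competing sellers price their own products and charges a fee on each sale. Niazadeh, Yuan and Kleinberg gave conditions under which such fees are approximately optimal for one seller and one item, and asked what happens with several of each. We answer this for buyers whose value vector is jointly log-concave, in any dimension and with any correlation. We first extend the classical $1/e$ bound for monotone hazard rates to multidimensional screening: pricing every product so that it sells with $1/e$ times its efficient probability earns at least $1/e$ of the maximum surplus. It follows that, when costs are also log-concave, flat per-product fees earn $1/e^2$ of the maximum surplus in every price equilibrium among any number of sellers. For worst-case independent seller distributions, price-dependent fees are a $28$-approximation to the optimal mechanism. In combinatorial markets where each trade involves at most $k$ agents with independent log-concave types, the intermediary can capture a $1/e^k$ share of the maximum surplus. The shares $1/e$, $1/e^2$ and $1/e^k$ cannot be improved by any mechanism.

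## 1 Introduction

A search on Amazon or eBay returns many offers. The products differ, each seller chooses its own price, the buyer takes the offer she likes best, and the platform collects a fee. The platform could instead elicit all values and costs and dictate the trade, but the best way to do so is a multidimensional screening problem with no known general solution. How much does the platform lose by using fees? How much of the gains from trade can it capture at all?

With one seller, Loertscher and Niedermayer (2007) showed that a suitable fee schedule is optimal under regularity. Niazadeh, Yuan and Kleinberg (2014) showed that a flat fee earns $1/e^2$ of the maximum surplus when the value $v$ and the gain $v-c$ have monotone hazard rates (MHR). They left multiple sellers and multiple items as open problems.

Some assumption is needed to go further. Under arbitrary correlation, item prices may earn an arbitrarily small fraction of the optimal revenue (Briest et al. 2015; Hart and Nisan 2019). The usual remedy is to assume independent values, which is hard to defend for similar products on the same page. We assume instead that the buyer's values are *jointly log-concave*. This is a standard condition in the theory of differentiated products (Caplin and Nalebuff 1991). It covers the logit and probit models, Gaussians with any covariance, uniform distributions on convex sets, and all their linear images.

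Our first result concerns a monopolist with known costs. However many products or bundles there are, posted prices extract $1/e$ of the maximum surplus. The rule is to raise prices until every product retains exactly $1/e$ of the demand it has when all are sold at cost.

Our second result concerns competing sellers with private costs. If costs are log-concave, the same rule yields flat fees that earn $1/e^2$ of the maximum surplus in every price equilibrium. Thus the one-seller constant survives with any number of sellers. If costs are independent but otherwise worst-case, fees that depend only on the seller's own listed price remain a constant-factor approximation to the optimal mechanism.

Our third result concerns markets with many buyers and sellers and arbitrary downward-closed constraints. Each log-concave party to a trade costs the intermediary at most a factor $e$, regardless of the dimension of its private information.

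The difficulty is that products cannibalize one another, so one-dimensional bounds cannot be applied product by product. We work with quantities instead of prices. The key observation is that *every market-clearing price is a concave function of the logarithms of the quantities sold*.

### 1.1 Related Work

The one-dimensional $1/e$ bound is classical; see Dhangwatnotai, Roughgarden and Yan (2010) and Condorelli (2022). Anderson and Renault (2003) bound surplus shares under generalized concavity of demand, and Kleinberg and Yuan (2013) compare revenue with welfare in single-parameter auctions. For a single additive buyer with nonnegative values and no costs, the bound applies directly to the grand bundle. We know of no earlier dimension-free bound for general product sets and costs under joint log-concavity.

Most approximation results for multi-item revenue assume independent items (Chawla, Hartline and Kleinberg 2007; Babaioff et al. 2020). The same is true of the broker mechanisms of Chen, Li and Li (2019). Hajiaghayi et al. (2025) and Hajiaghayi, Peng and Shin (2026) obtain guarantees for a broker in single-item bilateral trade under MHR conditions. Eden, Ma and Parkes (2023) bound the welfare effects of platform fees.

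A separate literature, starting from Myerson and Satterthwaite (1983), maximizes gains from trade subject to budget balance. Deng et al. (2022) obtained a constant fraction of the first best. Liu et al. (2026) obtained the sharp fraction $1/2$, which Bergemann et al. (2026) extended to multidimensional markets. Those mechanisms need not leave the intermediary any profit. Our model of general markets is close to that of Bergemann et al., whose analysis also thins trades at random.

Several of our tools are borrowed:

- Log-concavity of demand and the equilibrium existence argument come from Caplin and Nalebuff (1991).
- Inverting demand by a convex program goes back to Aurenhammer, Hoffmann and Aronov (1998). Monotonicity of the inverse is a case of Berry, Gandhi and Haile (2013).
- Our concavity lemma is a discrete relative of displacement convexity (McCann 1997).
- Proportional quantity reductions appear in Armstrong and Vickers (2018).
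- Theorem 3 uses a smoothness argument in the style of Syrgkanis and Tardos (2013).
- Theorem 5 sells surrogate types, as in Hartline, Kleinberg and Malekian (2011) and Bei and Huang (2011).

## 2 Preliminaries

### 2.1 Setting, notation and solution concepts

There are $n$ products and a buyer who takes at most one. She has private values $v\in\mathbb R^n$, and the products have costs $c\in\mathbb R^n$. Index $0$ stands for no purchase and has value, cost and price zero. All agents are risk neutral with quasilinear utility. Unless stated otherwise, $v$ and $c$ are independent, and each product has its own seller, who privately knows its cost.

The maximum surplus is $\mathrm{FB}=\mathbb E\max_{0\le j\le n}(v_j-c_j)$. We write $\mathrm{OPT}$ for the supremum of the intermediary's expected profit over Bayesian incentive compatible (BIC) and interim individually rational (IR) mechanisms. Individual rationality gives $\mathrm{OPT}\le\mathrm{FB}$.

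**Definition 1.** In a *fee-setting mechanism*, the intermediary admits a set of products and announces a schedule $w_j(\cdot)$ for each. Sellers list prices $p_j$ or stay out, and the buyer makes a utility-maximizing choice. If she buys product $j$, the intermediary keeps $w_j(p_j)$ and the seller receives the rest. The fees are *flat* if each $w_j$ is constant.

Besides Bayes–Nash equilibrium, we use two solution concepts.

- Given flat fees $w$ and realized costs $c$, a *price equilibrium* is a vector $p\ge c+w$ at which no seller gains by changing its price. It is a rest point of repricing. To check it, a seller needs its own cost and its rivals' listed prices, but not their costs.
- A *coarse equilibrium* is a joint distribution of values, costs and listed prices, consistent with the prior and with finite expected payoffs, such that no seller gains in expectation by switching to a pricing rule that depends only on its own costs. This includes mixed Bayes–Nash equilibria under any information structure in which sellers know their own costs.

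### 2.2 Log-concave distributions

**Definition 2.** A random vector $Z$ is *log-concave* if, for all closed sets $A,B$ and all $\lambda\in(0,1)$,
$$\Pr[Z\in(1-\lambda)A+\lambda B]\ \ge\ \Pr[Z\in A]^{1-\lambda}\Pr[Z\in B]^{\lambda}.$$
Setting $Z_0=0$, we call $Z$ *tie-free* if no difference $Z_j-Z_l$ with $0\le j<l\le n$ is almost surely constant.

We use the following facts (Prékopa 1973; Borell 1975). A vector is log-concave exactly when it has a log-concave density on some affine subspace. The class is closed under affine maps and independent products. A log-concave vector has convex support and finite mean. A log-concave scalar is constant or atomless. Hence a buyer with tie-free log-concave values is almost never indifferent between two options at fixed prices.

## 3 Background results

### 3.1 Demand under log-concavity

For a tie-free log-concave $Z$ and prices $p\in\mathbb R^n$, define
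$$W(p)=\mathbb E\max_{0\le j\le n}(Z_j-p_j),\qquad D_j(p)=\Pr[Z_j-p_j\ge Z_l-p_l\text{ for all }l],$$
and let $D=(D_1,\dots,D_n)$. Three properties are standard.

- **(D1)** $W$ is convex and continuously differentiable, with $\nabla W=-D$.
- **(D2)** $D_j$ is nonincreasing in $p_j$ and nondecreasing in every other price.
- **(D3)** $D_j$ is log-concave in the whole vector $p$. This follows from Definition 2, because the pairs $(Z,p)$ at which $j$ is optimal form a convex set.

The next lemma is the one-seller step of Niazadeh, Yuan and Kleinberg.

**Lemma 1.** *Let $Q:\mathbb R\to[0,1]$ be continuous and log-concave, and let $x$ maximize $(x-m)Q(x)$ over $x\ge m$. Then $Q(x)\ge Q(m)/e$.*

*Proof.* We may assume $Q(m)>0$, so the maximum is positive. For $a\in(0,1)$, comparison with the price $m+a(x-m)$ gives $Q(x)\ge a\,Q(m)^{1-a}Q(x)^a$. Hence $Q(x)/Q(m)\ge a^{1/(1-a)}$, which tends to $1/e$ as $a\to1$. ∎

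### 3.2 Ironed virtual costs

Suppose the costs are independent and $c_j$ has a positive continuous density on $[0,\bar c_j]$. Let $X_j(c_j)$ denote seller $j$'s interim probability of sale. By Myerson (1981), there is a bounded nondecreasing *ironed virtual cost* $\bar\phi_j$ with two properties.

- **(M1)** Every BIC and interim IR mechanism pays seller $j$ at least $\mathbb E[\bar\phi_jX_j]$ in expectation.
- **(M2)** If $X_j$ is a nonincreasing function of $\bar\phi_j(c_j)$, then the interim payment $T_j(c)=cX_j(c)+\int_c^{\bar c_j}X_j$ is incentive compatible and IR, and $\mathbb E\,T_j=\mathbb E[\bar\phi_jX_j]$.

## 4 Main results

> **Main Result 1.** *A monopolist facing a log-concave buyer earns at least $1/e$ of the maximum surplus with posted prices, for any number of products and any known costs.*

> **Main Result 2.** *With a tie-free log-concave buyer and any number of competing sellers, fee-setting is approximately optimal. For log-concave costs, flat fees earn $\mathrm{FB}/e^2$ in every price equilibrium. For worst-case independent costs, price-dependent fees earn $\mathrm{OPT}/28$ in a Bayes–Nash equilibrium.*

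> **Main Result 3.** *In downward-closed markets with independent log-concave types, no complementarities across trades, and at most $k$ parties per trade, $\mathrm{OPT}\ge e^{-k}\,\mathrm{FB}$. The constant is tight for every $k$.*

Section 4.1 proves the first result, Sections 4.2 and 4.3 the second, and Sections 4.4 and 5 the third.

### 4.1 Approximations for a single buyer

We begin with the structure of inverse demand. Vector inequalities are coordinatewise.

**Lemma 2.** *Let $Z$ be tie-free and log-concave. Let $y\in\mathbb R^n$ have positive coordinates with $\sum_jy_j<1$.*

*(a) There is a unique $P(y)$ with $D(P(y))=y$, and it minimizes $W(p)+y\cdot p$.*

*(b) If $D(p')\ge y$, then $p'\le P(y)$.*

*(c) Each coordinate of $P(y)$ is concave in $(\ln y_1,\dots,\ln y_n)$.*

*Proof.* Let $m=\max_j(-p_j)^+$. By Jensen's inequality, $W(p)\ge m-C$ for a constant $C$. Therefore
$$W(p)+y\cdot p\ \ge\ \Big(1-\sum_jy_j\Big)m+\sum_jy_jp_j^+-C.$$
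So a minimizer $p$ exists, and $D(p)=y$ by (D1).

Suppose $D(p')\ge y$ and some coordinate of $p'-p$ is positive. Let $I\subseteq\{0,\dots,n\}$ be the set of indices where $p'_j-p_j$ is largest, so $0\notin I$. Let $\eta>0$ be the gap between this largest difference and the largest one outside $I$. Define
$$g(Z)=\max_{j\in I}(Z_j-p_j)-\max_{l\notin I}(Z_l-p_l).$$
The total demand for $I$ is $\Pr[g>0]$ at $p$, and at most $\Pr[g\ge\eta]$ at $p'$.

At $p$, both a purchase from $I$ and no purchase have positive probability. So the continuous function $g$ takes both signs on the support of $Z$. The support is convex, so it meets the open set $\{0<g<\eta\}$, which therefore has positive probability. Thus the demand for $I$ is strictly smaller at $p'$, a contradiction. This proves (b) and the uniqueness in (a).

For (c), take two admissible vectors $y,y'$ and put $\hat y_j=y_j^{1-\lambda}(y'_j)^\lambda$. The vector $\hat y$ is admissible by the AM–GM inequality. By (D3), $D\big((1-\lambda)P(y)+\lambda P(y')\big)\ge\hat y$. Part (b) then gives $(1-\lambda)P(y)+\lambda P(y')\le P(\hat y)$. ∎

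We now shrink all quantities in proportion. In one dimension, surplus is the area under the inverse demand curve. The same holds along this ray, and Lemma 2 makes the curve concave in the logarithm of the scale.

**Lemma 3.** *Let $Z$ be tie-free and log-concave. Let $J\in\{0,\dots,n\}$ be any random index jointly distributed with $Z$, with $q_j=\Pr[J=j]>0$ for all $j\ge1$. For $t\ge1$, the prices $p=P(e^{-t}q)$ satisfy*
$$q\cdot p\ \ge\ \mathbb E Z_J+(t-1)e^tW(p).$$

*Proof.* Put $V=\mathbb EZ_J$ and $r(u)=q\cdot P(e^{-u}q)$ for $u>0$. By Lemma 2(c), $r$ is concave. For $s\in(0,1)$ let
$$\psi(s)=\min_{p'}\{W(p')+s\,q\cdot p'\}.$$
The minimum is attained at $P(sq)$. So $\psi$ is concave, with supergradient $r(\ln(1/s))$ at $s$.

For every $p'$ we have $W(p')\ge sW(p')\ge s(V-q\cdot p')$, so $\psi(s)\ge sV$. Also $\limsup_{s\to0}\psi(s)\le\inf W=0$. Hence $\psi(0+)=0$. Integrating the supergradient gives
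$$\psi(e^{-t})=\int_t^\infty e^{-u}r(u)\,du,\qquad V\le\psi(1-)=\int_0^\infty e^{-u}r(u)\,du .$$

Let $b$ be a supergradient of $r$ at $t$, so that $r(u)\le r(t)+b(u-t)$. Substituting this into the two integrals yields
$$W(p)=\psi(e^{-t})-e^{-t}r(t)\le be^{-t},\qquad V\le r(t)-(t-1)b .$$
Since $r(t)=q\cdot p$, the lemma follows. ∎

**Theorem 1.** *Let $Z\in\mathbb R^n$ be log-concave, let $J\in\{0,\dots,n\}$ be any random index jointly distributed with $Z$, and let $q_j=\Pr[J=j]$. Offer the products with $q_j>0$ to a buyer with values $Z$. There are prices and a randomized tie-breaking rule under which each product $j$ sells with probability exactly $q_j/e$, and the expected revenue is at least $\mathbb E[Z_J]/e$.*

*Proof.* If $Z$ is tie-free, apply Lemma 3 with $t=1$.

Otherwise, group the offered products and the index $0$ into classes whose values differ by constants. Choose a representative of each class, with $0$ representing its own. Write $Z_j=Z_{j^*}+a_j$, where $j^*$ is the representative of $j$. Apply the tie-free case to the representatives and the index $J^*$, and set $p_j=p_{j^*}+a_j$.

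The buyer is now indifferent within each class. A class $K$ not containing $0$ is chosen with probability $\sum_{j\in K}q_j/e$. The class of $0$ is chosen with at least the corresponding probability. So ties can be split to sell each $j\ge1$ with probability $q_j/e$. Finally, $q\cdot p\ge\mathbb EZ_{J^*}+\mathbb Ea_J=\mathbb EZ_J$. ∎

Values and prices may be negative here, so the theorem also applies to an agent who sells. Applying it to values net of costs gives Main Result 1. We state this for the screening model of Rochet and Choné (1998).

**Corollary 1.** *Let the buyer's type $\theta\in\mathbb R^d$ be log-concave. Let product $x$, from an arbitrary set $X\subseteq\mathbb R^d$, have value $\theta\cdot x$ and known cost $C(x)$. The supremum of profit over finite price menus is at least $\frac1e\,\mathbb E\sup_{x\in X}(\theta\cdot x-C(x))^+$.*

*Proof.* For finite $X$, apply Theorem 1 to $Z_x=\theta\cdot x-C(x)$ with $J$ an efficient choice, and add the costs to the resulting prices. In general, exhaust a countable dense subset of the graph of $C$ by finite sets and use monotone convergence. ∎

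Products may be bundles, so arbitrary complementarities are allowed as long as the bundle values are jointly log-concave.

### 4.2 Approximations for log-concave costs

Suppose $z=v-c$ is tie-free and log-concave, and let $W,D,P$ refer to $z$. Let $q=D(0)$ be the efficient trade probabilities. Exclude the products with $q_j=0$, which does not change $\mathrm{FB}$. Define
$$w=P(q/e)=\arg\min_p\{W(p)+q\cdot p/e\}.$$
Lemma 3 gives $q\cdot w\ge\mathrm{FB}$, and Lemma 2(b) gives $w\ge0$. In fact every $w_j$ is positive, since $w_j=0$ would give $D_j(w)\ge q_j$ by (D2).

**Theorem 2.** *Let $v$ and $c$ be independent log-concave vectors, with $v$ tie-free. Under the flat fees $w$, a price equilibrium exists for every $c$. Whichever equilibria are played, the intermediary's expected profit is at least $\mathrm{FB}/e^2$.*

*Proof.* The vector $z$ is log-concave and tie-free, so $w$ is defined. Existence is proved in Appendix A.

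Let $D^v$ be the demand function of $v$. Fix $c$ and an equilibrium $p$. Seller $j$ has effective cost $c_j+w_j$, and its demand is log-concave in its own price. By Lemma 1 and then (D2),
$$D^v_j(p)\ \ge\ \tfrac1e\,D^v_j(c_j+w_j,\,p_{-j})\ \ge\ \tfrac1e\,D^v_j(c+w).$$
Moreover, $\mathbb E_c\,D^v_j(c+w)=D_j(w)=q_j/e$. The expected profit is therefore at least $q\cdot w/e^2\ge\mathrm{FB}/e^2$. ∎

Halving the dependence on the model is possible at the cost of a worse constant: the next theorem needs neither independence nor single-product sellers.

**Theorem 3.** *Suppose only that $z=v-c$ is tie-free and log-concave. Sellers may own several products, and $v$ and $c$ may be dependent. The flat fees $\frac25w$ earn at least $\mathrm{FB}/55$ in every coarse equilibrium.*

*Proof sketch.* Each seller could add a random multiple of $w$ to its costs. These deviations show that the traders jointly keep a constant fraction of $q\cdot w$. By log-concavity, that is impossible unless they often make trades that carry substantial fees. The full proof is in Appendix B.

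### 4.3 Approximations for worst-case seller distributions

We now drop all shape assumptions on costs. A listed price can depend only on the seller's own cost. Averaging over the rivals' costs destroys log-concavity of demand, so Lemma 2 no longer applies. What survives is a union bound. An offer that wins against three quarters of the rival profiles at each of two points wins against half of them everywhere in between.

**Theorem 4.** *Let $v$ be tie-free and log-concave. Let the costs be independent of each other and of $v$, with arbitrary positive continuous densities on intervals $[0,\bar c_j]$. Some fee-setting mechanism has a Bayes–Nash equilibrium with expected profit at least $\mathrm{OPT}/28$.*

*Proof.* By (M1) and the buyer's individual rationality,
$$\mathrm{OPT}\le B:=\mathbb E\max_{j\ge1}(v_j-\bar\phi_j(c_j))^+.$$
Assume $B>0$. Let $\xi_j$ be $\bar\phi_j(c_j)$ rounded up to a multiple of $\varepsilon$. An *offer* is a pair $(j,x)$ with $\Pr[\xi_j=x]>0$. There are finitely many offers.

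We will assign each offer a markup $\mu_j(x)\in(0,\infty]$. At *level* $a\ge0$ the offer is priced at $x+a\mu_j(x)$, where the level-$0$ price is always $x$. Let $f^a_{j,x}(v)$ be the probability, over $\xi_{-j}$, that offer $(j,x)$ is a utility-maximizing choice at level $a$. Put
$$Q^a_j(x)=\Pr_v\big[f^a_{j,x}(v)\ge\tfrac34\big],\qquad q_j(x)=Q^0_j(x).$$
The function $q_j$ does not depend on $\mu$ and is nonincreasing in $x$.

*Step 1: choosing markups.* Withdraw the offers with $q_j(x)=0$ by setting $\mu_j(x)=\infty$. The remaining offers are *active*, and expectations involving $\mu_j$ below run over active offers only. Choose their markups to minimize
$$\mathbb E\max_{j\ge1}\big(v_j-\xi_j-\mu_j(\xi_j)\big)^++\tfrac14R,\qquad R:=\sum_j\mathbb E[q_j(\xi_j)\mu_j(\xi_j)],$$
subject to $\mu\ge0$.

The objective is convex, differentiable and coercive on this domain. At a minimizer, $\mathbb E_vf^1_{j,x}\le q_j(x)/4$, with equality if $\mu_j(x)>0$. If $\mu_j(x)=0$, then $f^1_{j,x}\ge f^0_{j,x}$, so $\mathbb E_vf^1_{j,x}\ge\frac34q_j(x)$, a contradiction. Thus every active offer satisfies
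$$\mu_j(x)>0,\qquad\mathbb E_vf^1_{j,x}=q_j(x)/4.\tag{1}$$

*Step 2: implementation by fees.* Suppose sellers list their level-$1$ prices, staying out when their offer is withdrawn. Seller $j$ then sells with probability $X_j=q_j(\xi_j)/4$, a nonincreasing function of $\bar\phi_j(c_j)$. Let $T_j$ be the payment in (M2).

At the price $p$ listed by type $c$, set $w_j(p)=p-T_j(c)/X_j(c)$. This is well defined, because $p$ determines $X_j(c)$, which determines $T_j(c)$. At every other price set $w_j(p)=p$, so that the seller receives nothing. By (M2), the proposed strategies form a Bayes–Nash equilibrium, with expected profit
$$\sum_j\mathbb E\big[(\xi_j+\mu_j(\xi_j)-\bar\phi_j)X_j\big]\ \ge\ R/4.\tag{2}$$

*Step 3: exponential decay.* We claim that for active offers and $a>1$,
$$Q^a_j(x)\le2^{-a}q_j(x).\tag{3}$$
Let $\lambda=1/a$, and take $v^0,v^a$ with $f^0_{j,x}(v^0)\ge\frac34$ and $f^a_{j,x}(v^a)\ge\frac34$. With probability at least $\frac12$ over $\xi_{-j}$, the offer is optimal both at values $v^0$ and level $0$, and at values $v^a$ and level $a$. Optimality is a system of linear inequalities in values and prices. So in this event the offer is also optimal at values $(1-\lambda)v^0+\lambda v^a$ and level $1$. By (1) and Definition 2,
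$$\tfrac14q_j(x)=\mathbb E_vf^1_{j,x}\ \ge\ \tfrac12\,q_j(x)^{1-\lambda}Q^a_j(x)^\lambda,$$
which is (3). The bound also holds at $a=1$, because (1) gives $\frac34Q^1_j\le\frac14q_j$.

*Step 4: comparison with $B$.* Let $M_a(v,\xi)\ge0$ be the buyer's utility at level $a$. Define
$$h_a(v)=\max\big\{\mathbb E_\xi[\omega(\xi)M_a(v,\xi)]:\ 0\le\omega\le1,\ \mathbb E\,\omega\le\tfrac14\big\},\qquad H(a)=\mathbb E_vh_a(v).$$
Taking $\omega\equiv\frac14$ shows that $H(0)\ge(B-\varepsilon)/4$.

An optimal weight $\omega_a$ is obtained by filling in the largest positive values of $M_a$ first. Suppose $\omega_a(\xi)>0$, and let $j$ be the buyer's choice at $\xi$. An independent copy $\xi'$ satisfies $M_a(v,\xi')\le M_a(v,\xi)$ with probability at least $\frac34$. Since costs are independent, this implies $f^a_{j,\xi_j}(v)\ge\frac34$. For almost every $v$, this offer is active.

Raising the level from $a$ to $b$ lowers the buyer's utility at $\xi$ by at most $(b-a)\mu_j(\xi_j)$. Using $\omega_a$ as a feasible weight at level $b$, we obtain
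$$H(a)-H(b)\ \le\ (b-a)\sum_j\mathbb E[\mu_j(\xi_j)Q^a_j(\xi_j)].$$
In particular, $H(0)-H(1)\le R$. Since markups are positive, $H(a)\to0$ as $a\to\infty$. Summing over fine partitions of $[1,\infty)$ and using (3) gives $H(1)\le R\int_1^\infty2^{-a}da=R/(2\ln2)$. Hence
$$\frac R4\ \ge\ \frac{B-\varepsilon}{16\,(1+1/(2\ln2))}\ >\ \frac{B-\varepsilon}{27.6}.$$
Together with (2), this proves the theorem for small $\varepsilon$. ∎

These schedules may charge negative fees at some prices. Unlike Theorems 2 and 3, the guarantee concerns one designated equilibrium.

### 4.4 Approximations for general markets

A *general market* has finitely many agents and a finite set of possible *trades*, each with a set of participants. A downward-closed family specifies which sets of trades are feasible. Agent $i$'s value $v_i(S)$ depends only on her own trades in $S$, and is zero if she has none. Costs count as negative values.

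An agent's type is the vector of her values for the nonempty feasible sets of her trades. Types are independent across agents and have finite means. The maximum surplus is $\mathrm{FB}=\mathbb E\max_S\sum_iv_i(S)$.

**Definition 3.** A valuation $v_i$ is *XOS* if, for every feasible set $S$ of $i$'s trades, there are reals $\ell_\tau$ such that $\sum_{\tau\in S}\ell_\tau=v_i(S)$ and $\sum_{\tau\in S'}\ell_\tau\le v_i(S')$ for all $S'\subseteq S$.

This covers additive and submodular values, and additive and supermodular costs. It is vacuous for an agent who can take part in only one trade, however complex that trade is.

Let $L$ be a set of agents with log-concave types and XOS valuations. The other agents have additive valuations with arbitrary distributions. Let $\mathrm{OPT}_L$ be the optimal profit of an intermediary who *observes* the types in $L$ and charges those agents their full values, while respecting BIC and interim IR for everyone else. If $L$ contains all agents, then $\mathrm{OPT}_L=\mathrm{FB}$.

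**Theorem 5.** *If every trade has at most $k\ge1$ participants in $L$, then $\mathrm{OPT}\ge e^{-k}\,\mathrm{OPT}_L$.*

*Proof.* Fix a mechanism $M$ for the informed intermediary, and fix $\varepsilon>0$. For each $i\in L$, partition the type space into finitely many cells $\sigma$, with probabilities $q_{i\sigma}>0$. Choose the cells so that $\mathbb E\|v_i-\tilde v_i\|_\infty\le\varepsilon$ when $\tilde v_i$ is an independent redraw from the cell of $v_i$. This is possible because $v_i$ is integrable. Consider the following mechanism.

1. Each $i\in L$ either buys one *ticket* $\sigma_i$, at a posted and possibly negative price, or abstains. An abstaining agent pays nothing and is assigned a label $\sigma_i$ drawn from $q_i$. The other agents report their types.
2. Draw $\tilde v_i$ from the prior conditioned on cell $\sigma_i$. Run $M$ on these surrogates and the reports, obtaining a feasible set $S$. Agents outside $L$ pay $e^{-k}$ times their payments in $M$.
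3. Cancel every trade with an abstaining participant. Execute each remaining trade $\tau$ with probability $e^{-(k-k_\tau)}$, where $k_\tau$ is its number of participants in $L$.

Suppose each $i\in L$ buys ticket $\sigma$ with probability $q_{i\sigma}/e$. Then her label has distribution $q_i$ and is independent of whether she abstains. So the surrogates follow the prior, and conditionally on them and on the outcome of $M$, each trade in $S$ is executed with probability $e^{-k}$.

For an agent outside $L$, additivity implies that the expected utility of every report is $e^{-k}$ times its utility in $M$. Truthful reporting thus remains optimal and IR.

Now fix $i\in L$, and suppose the others behave as described. Let $Z_{i\sigma}$ be her expected value from ticket $\sigma$. It is a linear function of $v_i$ whose coefficients do not depend on the prices. Hence the vector $Z_i$ is log-concave.

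When she holds a ticket, each of her trades in $S$ is executed with probability $e^{-(k-1)}$. By Definition 3, she receives at least $e^{-(k-1)}v_i(S)$ in expectation. Letting $J$ be the cell that contains $v_i$, we get
$$\mathbb EZ_{iJ}\ \ge\ e^{-(k-1)}\big(\mathbb E\,\tilde v_i(S)-\varepsilon\big).$$
Theorem 1 supplies ticket prices at which she has a best response that buys each $\sigma$ with probability $q_{i\sigma}/e$. The assumed behavior is therefore an equilibrium. Her expected payment is at least $e^{-k}(\mathbb E\,\tilde v_i(S)-\varepsilon)$.

Summing over all agents, the profit is at least $e^{-k}$ times the profit of $M$, minus $|L|\varepsilon$. The revelation principle gives a BIC and interim IR mechanism with this profit. ∎

**Corollary 2.** *Suppose types are independent across agents.*

*(a) In a combinatorial auction where each bidder's bundle values are jointly log-concave, $\mathrm{OPT}\ge\mathrm{FB}/e$, even with complements.*

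*(b) In a two-sided market with log-concave XOS buyers and sellers, $\mathrm{OPT}\ge\mathrm{FB}/e^2$.*

*(c) With log-concave XOS buyers and arbitrary additive sellers, $\mathrm{OPT}$ is at least $1/e$ of the optimal profit of an intermediary who knows the buyers' types.*

*Proof.* In (a), a trade assigns a bundle to a bidder, each bidder is in at most one trade, and $k=1$. In (b), a trade involves one buyer and one seller, so $k=2$. In (c), let $L$ be the set of buyers, so $k=1$. ∎

## 5 Inapproximability results

We show that the surplus shares in Theorems 1, 2 and 5 are optimal, and that log-concavity must be assumed jointly.

### 5.1 Tightness of the constants

**Theorem 6.** *For every $k\ge1$ and $\delta>0$, there is a market with a single trade among $k$ agents with independent log-concave values in which $\mathrm{OPT}\le(e^{-k}+\delta)\mathrm{FB}$. For $k=2$, it can be taken to be bilateral trade with nonnegative value and cost.*

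*Proof.* Give agent $i$ the value $X_i-\Lambda/k$, where the $X_i$ are independent standard exponentials, and put $\Gamma=\sum_iX_i$. Each virtual value equals the value minus $1$. Myerson's payment identity gives
$$\mathrm{OPT}\le\mathbb E(\Gamma-\Lambda-k)^+,\qquad\text{whereas}\qquad\mathrm{FB}=\mathbb E(\Gamma-\Lambda)^+.$$
Since $\mathbb E(\Gamma-x)^+\sim x^{k-1}e^{-x}/(k-1)!$ as $x\to\infty$, the ratio of the two expectations tends to $e^{-k}$.

For the last claim, let $v$ be standard exponential and let $c$ have density $e^c/(e^\Lambda-1)$ on $[0,\Lambda]$. Then $\mathrm{FB}=\mathbb Ee^{-c}=\Lambda/(e^\Lambda-1)$. The virtual cost is $c+1-e^{-c}$, so
$$\mathrm{OPT}\le\frac{e^{-2}}{e^\Lambda-1}\int_0^\Lambda\exp(e^{-c})\,dc\le e^{-2}\,\frac{\Lambda+2}{e^\Lambda-1}.$$
Now let $\Lambda\to\infty$. ∎

### 5.2 Log-concave marginals do not suffice

**Theorem 7.** *For every $H\ge2$, there is a buyer whose values are each standard exponential such that, with zero costs, $\mathrm{FB}\ge\ln H$ while all item prices earn at most $3$.*

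*Proof.* Let $T$ have density $f_T(x)=H/((H-1)x^2)$ on $[1,H]$. Then $f_T\le2$, $\mathbb ET\ge\ln H$, and $x\Pr[T\ge x]\le1$ for all $x$.

Take $n\ge2e^H$. Let $Y$ have density $(e^{-x}-f_T(x)/n)/(1-1/n)$ on $[0,\infty)$. This is nonnegative by the choice of $n$, and $\mathbb EY\le2$. Let $I$ be a uniformly random product, with $I,T,Y$ independent. Set $v_I=T$ and $v_j=Y$ for $j\ne I$.

Each $v_j$ is standard exponential, and $\mathrm{FB}\ge\mathbb ET$. At any prices $p$, the buyer pays at most $Y+p_I^+\mathbf 1\{T\ge p_I\}$, which has expectation at most $3$. ∎

## 6 Extensions

### 6.1 Correlated agents and dominant strategies

When at most one trade can occur, independence across agents is unnecessary and the mechanism can be deterministic. This covers multi-item bilateral trade, and one unit-demand buyer facing many sellers.

**Theorem 8.** *Suppose at most one trade is feasible and each trade has at most $k$ participants. Suppose the vector of total values $z_\tau=\sum_iv_i(\{\tau\})$ is tie-free and log-concave. Then a deterministic, dominant-strategy, ex-post IR mechanism earns at least $e^{-k}\mathrm{FB}$ in expectation.*

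*Proof.* Let $q=D(0)$, exclude the trades with $q_\tau=0$, and put $w=P(e^{-k}q)$. Run VCG as though trade $\tau$ cost the intermediary $w_\tau$. This is dominant-strategy incentive compatible and ex-post IR.

Let $U=\max_\tau(z_\tau-w_\tau)^+$. Each participant in the chosen trade $\tau$ has utility at most $U$, and all other agents have utility zero. The profit is thus at least $z_\tau-kU=w_\tau-(k-1)U$. Its expectation is at least $e^{-k}q\cdot w-(k-1)W(w)$, which is at least $e^{-k}\mathrm{FB}$ by Lemma 3 with $t=k$. ∎

### 6.2 Lighter and heavier tails

For $\kappa>-1$ with $\kappa\ne0$, call $Z$ *$\kappa$-concave* if Definition 2 holds, for sets of positive probability, with the power mean of order $\kappa$ in place of the geometric mean. This class is also closed under affine maps. Its members have convex support and finite mean, and their one-dimensional images are constant or atomless (Borell 1975). Negative $\kappa$ allows polynomial tails.

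**Theorem 9.** *For $\kappa$-concave types, Theorems 1 and 5 hold with $1/e$ replaced by $\gamma=(1+\kappa)^{-1/\kappa}$.*

*Proof.* Parts (a) and (b) of Lemma 2 are unchanged. Parametrize the ray $sq$ by $t(s)=(1-s^\kappa)/\kappa$. Averaging values of $t$ corresponds to taking the $\kappa$-mean of values of $s$. The proof of Lemma 2(c) therefore shows that $q\cdot P(sq)$ is concave in $t$.

As in Lemma 3, $\mathbb EZ_J\le\int_0^1q\cdot P(sq)\,ds$. Since $\int_0^1t(s)\,ds=1/(1+\kappa)=t(\gamma)$, Jensen's inequality gives $\mathbb EZ_J\le q\cdot P(\gamma q)$. The treatment of ties and the proof of Theorem 5 carry over with $\gamma$ in place of $1/e$. ∎

In Theorem 1, the constant $\gamma$ is attained by the generalized Pareto distribution $\Pr[Z>x]=(1-\kappa x)^{1/\kappa}$, $x\ge0$, whose virtual value is affine.

## 7 Conclusions and open questions

Under joint log-concavity, the worst-case share of the surplus that an intermediary can capture depends on the number of parties to a trade. It does not depend on the number of products or on the dimension of the types. With competing sellers, flat fees already attain that share. Several questions remain.

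- Can flat per-trade fees earn a constant share in matching markets with capacity constraints on both sides? The mechanism of Theorem 5 is Bayesian and is not fee-setting.
- What are the right constants in Theorems 3 and 4? We do not expect $55$ or $28$ to be tight. The factor $e^2$ in Theorem 2 is tight against $\mathrm{FB}$, but may be improvable against $\mathrm{OPT}$.
- Can Theorem 5 be achieved in dominant strategies?

## A Existence of price equilibria

Fix $c$ and put $m=c+w$. Choose $A>0$ so that every admitted product $j$ satisfies $D^v_j(-A,m_{-j})\ge\frac12$ and $\Pr[v_j\ge A]\le\frac1{2e}$.

For any $p_{-j}\ge m_{-j}$, the function $Q(x)=D^v_j(x,p_{-j})$ then satisfies $Q(-A)\ge\frac12$ and $Q(A)\le\frac1{2e}$. By log-concavity, $Q(x)e^{x/(2A)}$ is nonincreasing for $x\ge A$. The function $(x-m_j)e^{-x/(2A)}$ is nonincreasing for $x\ge m_j+2A$. So seller $j$'s profit is nonincreasing beyond $\bar p_j=\max(A,m_j+2A)$.

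On the box $\prod_j[m_j,\bar p_j]$, each seller's profit is continuous, and is log-concave, hence quasiconcave, in its own price. The Debreu–Glicksberg–Fan theorem gives a pure equilibrium on the box. No price outside the box is a profitable deviation. ∎

## B Proof of Theorem 3

Put $\rho=\frac25$, $a_0=\rho+(1-\rho)/e$ and $R=q\cdot w\ge\mathrm{FB}$.

The function $a\mapsto D_j(aw)/q_j$ is log-concave, and equals $1$ at $a=0$ and $1/e$ at $a=1$. It is therefore at least $e^{-a}$ on $[0,1]$ and at most $e^{-a}$ on $[1,\infty)$. Since $w>0$, we have $W(aw)\to0$ as $a\to\infty$. By (D1),
$$W(a_0w)-W(w)\ge(e^{-a_0}-e^{-1})R,\qquad W(3w)\le e^{-3}R.\tag{4}$$

Fix a coarse equilibrium. Let $J$ be the buyer's choice and $Y\ge0$ her utility. Let $\Pi_i$ be the expected profit of seller $i$. Let $Y_{-i}\in[0,Y]$ be the buyer's best utility without seller $i$'s products. Put $U_i(a)=\max_j(z_j-aw_j)$, where $j$ ranges over $i$'s admitted products, and put $U(a)=\max(0,\max_iU_i(a))$. Thus $\mathbb EU(a)=W(aw)$.

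Suppose seller $i$ deviates to the prices $c_j+aw_j$ for some $a\in[a_0,1]$. For every realization and all but finitely many $a$, its profit is
$$-(a-\rho)\,\frac{d}{da}\max(U_i(a),Y_{-i}).$$
In expectation, this is at most $\Pi_i$ for almost every $a$. Divide by $a-\rho$ and integrate over $[a_0,1]$. Since $\int_{a_0}^1da/(a-\rho)=1$, we obtain
$$\Pi_i\ \ge\ \mathbb E\big[\max(U_i(a_0),Y_{-i})-\max(U_i(1),Y_{-i})\big].$$

The expression in brackets is nonnegative for every seller. If $U(a_0)>0$, it is at least $U(a_0)-U(1)-Y$ for a seller who attains $U(a_0)$. Summing over sellers gives
$$\sum_i\Pi_i+\mathbb EY\ \ge\ W(a_0w)-W(w).$$
On the other hand, with $w_0=0$,
$$\sum_i\Pi_i+\mathbb EY=\mathbb E[z_J-\rho w_J]\ \le\ W(3w)+(3-\rho)\,\mathbb Ew_J .$$
Combining these two inequalities with (4), the intermediary's expected profit is
$$\rho\,\mathbb Ew_J\ \ge\ \frac{\rho}{3-\rho}\big(e^{-a_0}-e^{-1}-e^{-3}\big)R\ \ge\ 0.0184\,R\ \ge\ \frac{\mathrm{FB}}{55}.\qquad∎$$
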